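\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\w}{\wedge}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof for local stabilities]{A short proof for local stabilities of K\"ahler and balanced structures with mild $\p\db$-lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By inverting one second-order linear operator, we give a short proof of Rao--Wan--Zhao's theorem that balanced metrics persist under small deformations of a compact complex manifold with the $(n-1,n)$-th mild $\p\db$-lemma. The same argument proves Kodaira--Spencer's theorem for K\"ahler metrics and the corresponding theorem for $p$-K\"ahler structures. It works under a weaker hypothesis which, unlike the mild $\p\db$-lemma, is deformation open.
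\end{abstract}

\subjclass[2020]{Primary 32G05; Secondary 53C55, 58J05}
\keywords{Deformations of complex structures, balanced metrics, K\"ahler metrics, mild $\p\db$-lemma}

\maketitle
\tableofcontents

\section{Introduction}

A basic question in deformation theory is which special Hermitian metrics survive a small change of the complex structure. The model result is due to Kodaira--Spencer. Throughout, $\pi:\mathcal X\to B$ is a differentiable family of compact complex $n$-dimensional manifolds $X_t=\pi^{-1}(t)$ over a domain $B\subset\R^k$ containing $0$.

\begin{theorem}[{\cite[Theorem 15]{KS}}]\label{kahler}
Every K\"ahler metric $\omega_0$ on $X_0$ extends to a smooth family of K\"ahler metrics $\omega_t$ on $X_t$, for $t$ near $0$.
\end{theorem}

A Hermitian metric $\omega$ is \emph{balanced} if $d(\omega^{n-1})=0$. For these metrics the analogous statement fails on the Iwasawa manifold \cite{AB}. Rao--Wan--Zhao found a sufficient condition on $X_0$ alone, the \emph{$(n-1,n)$-th mild $\p\db$-lemma}:
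\[
\p A^{n-2,n}(X_0)\subset \p\db A^{n-2,n-1}(X_0).
\]
They proved Theorem \ref{kahler} and the following theorem by power series. The goal of this paper is a single short proof of both.

\begin{theorem}[{\cite[Theorem 1.5]{RWZ}}]\label{balanced}
Suppose that $X_0$ satisfies the $(n-1,n)$-th mild $\p\db$-lemma. Then every balanced metric $\omega_0$ on $X_0$ extends to a smooth family of balanced metrics $\omega_t$ on $X_t$, for $t$ near $0$.
\end{theorem}

The proof in \cite{RWZ} passes to the Kuranishi family and rewrites $d$-closedness in terms of Beltrami differentials. The resulting system is solved order by order with the Bott--Chern Green's operator, and H\"older convergence and regularity are then proved separately. The generalizations to $p$-K\"ahler structures \cite{RWZ19} and to foliations \cite{RZ} also use power series. These are the only proofs of Theorem \ref{balanced} that we know.

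Shorter arguments are available under other hypotheses. Those of Kodaira--Spencer \cite{KS}, Voisin \cite[Theorem 9.23]{V}, Wu \cite{W}, Fu--Yau \cite{FY}, Angella--Ugarte \cite{AU} and Rao--Zhang \cite{RZ} use the constancy of some cohomological dimension, or some $\p\db$-lemma on the nearby fibers. Likewise, the recent continuation theorem of Fu--Wu \cite{FW} has a constant-rank hypothesis. See also \cite{LS} for the K\"ahler case. The difficulty in Theorem \ref{balanced} is that the mild $\p\db$-lemma need not hold on the nearby fibers, and that the $(n-1,n-1)$-th Bott--Chern number may jump \cite[Subsection 3.1]{RWZ19}.

Our approach starts from the following consequence of the mild $\p\db$-lemma.

\begin{definition}
Let $1\le p\le n-1$. A compact complex manifold satisfies \emph{condition $(*_p)$} if every real $d$-exact form of type $(p+1,p)+(p,p+1)$ on it equals $d\alpha$ for a real $(p,p)$-form $\alpha$.
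\end{definition}

\begin{theorem}\label{extension}
If $X_0$ satisfies $(*_p)$, then for $t$ near $0$:
\begin{enumerate}
\item $X_t$ satisfies $(*_p)$;
\item every real $d$-closed $(p,p)$-form $\Om_0$ on $X_0$ extends to a smooth family of real $d$-closed $(p,p)$-forms $\Om_t$ on $X_t$.
\end{enumerate}
\end{theorem}

Here is the idea. Fix one Riemannian metric on the underlying smooth manifold, with de Rham harmonic projection $\HH$. Let $P_t$ and $Q_t$ be the pointwise orthogonal projections onto the real forms of types $(p,p)$ and $(p+1,p)+(p,p+1)$ on $X_t$. On forms of the second type consider
\[
L_t=dP_td^*+Q_t(d^*d+\HH).
\]
Condition $(*_p)$ makes $L_0$ invertible, so $L_t$ is invertible for small $t$, and the extension is
\begin{equation}\label{formula}
\Om_t=P_t\Om_0-P_td^*L_t^{-1}dP_t\Om_0.
\end{equation}
The point is that the error $dP_t\Om_0$ is exact, and exactness is tested by the operators $d$ and $\HH$, which do not depend on $t$. The term $\HH$ removes the kernel, so there is no jumping dimension to control. We need no Kuranishi family, Beltrami differential, power series or fourth-order Laplacian. The analytic input is the de Rham Hodge theorem, together with the Fredholm property and regularity of a linear elliptic operator.

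Several ingredients are known. The two bundles above are consecutive terms in the real form of the Schweitzer complex \cite{Sc}, and Lemma \ref{algebra}(2) is part of its ellipticity; see \cite{St}. Weak $\p\db$-lemmata adapted to $p$-K\"ahler geometry are studied by Alessandrini \cite{Al}, and we claim no novelty for condition $(*_p)$ itself. For $p=1$ it is the surjectivity hypothesis in Bingener's stability theorem for K\"ahler spaces \cite{Bi}; see Remark \ref{surjective}. Adding a finite-rank term to make an elliptic operator invertible is a standard device. Our contribution is the choice of $L_t$ and the resulting proof.

Section \ref{sec-ext} proves Theorem \ref{extension}. Section \ref{sec-stab} deduces Theorems \ref{kahler} and \ref{balanced}, as well as the $p$-K\"ahler theorem \cite[Theorem 1.1]{RWZ19}.

\medskip
\noindent\textbf{Notation.} Hermitian metrics are written as positive $(1,1)$-forms. We write $A^{r,s}$ for the smooth $(r,s)$-forms, understood to be zero unless $0\le r,s\le n$, and $\Gamma(F)$ for the smooth sections of a bundle $F$. A \emph{smooth family} is smooth jointly in the point and in $t$. We assume $n\ge2$, since on a curve every Hermitian metric is K\"ahler and balanced.

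\section{Extension of $d$-closed $(p,p)$-forms}\label{sec-ext}

By Ehresmann's theorem we may shrink $B$ and write $X_t=(M,J_t)$, where $M$ is the smooth manifold underlying $X_0$ and $J_t$ is a smooth family of complex structures. Fix any Riemannian metric on $M$. It defines the pointwise product $\langle\cdot,\cdot\rangle$, the $L^2$-product $(\cdot,\cdot)$, the adjoint $d^*$ and the orthogonal projection $\HH$ onto the harmonic forms. By the Hodge theorem, harmonic forms are smooth, $\HH$ has finite rank, and
\begin{equation}\label{hodge}
u\ \text{is $d$-exact}\quad\Longleftrightarrow\quad du=0\ \text{and}\ \HH u=0.
\end{equation}

\subsection{The obstruction equation}

Fix $1\le p\le n-1$. Let
\[
V_t\subset\Lambda^{2p}T^*M,\qquad E_t\subset\Lambda^{2p+1}T^*M
\]
be the bundles of real forms of $J_t$-types $(p,p)$ and $(p+1,p)+(p,p+1)$, respectively. They vary smoothly with $t$, and so do the orthogonal projections $P_t$ onto $V_t$ and $Q_t$ onto $E_t$. Since $J_t$ is integrable, $d\,\Gamma(V_t)\subset\Gamma(E_t)$.

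To correct $P_t\Om_0$ to a closed form, we must solve
\[
d\alpha_t=dP_t\Om_0,\qquad \alpha_t\in\Gamma(V_t),\qquad \alpha_0=0,
\]
smoothly in $t$. We first treat this type of equation on one manifold $X$, and drop the index $t$. Following \cite{RWZ19}, $X$ satisfies the \emph{$(p,p+1)$-th mild $\p\db$-lemma} if
\[
\psi\in A^{p-1,p+1},\quad \p\db\psi=0\quad\Longrightarrow\quad \p\psi\in\p\db A^{p-1,p}.
\]
For $p=n-1$ the equation $\p\db\psi=0$ holds by type, so this is the hypothesis of Theorem \ref{balanced}.

\begin{lemma}\label{algebra}
\leavevmode
\begin{enumerate}
\item The $(p,p+1)$-th mild $\p\db$-lemma implies $(*_p)$.
\item On any complex manifold, let $\xi\neq0$ be a real covector at $x$. If $u\in E_x$ and $\xi\w u=0$, then $u=\xi\w a$ for some $a\in V_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u=d\Psi\in\Gamma(E)$ with $\Psi$ real, and put $\psi=\Psi^{p-1,p+1}$. Then
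\[
0=u^{p-1,p+2}=\db\psi+\p\Psi^{p-2,p+2}.
\]
Hence $\p\db\psi=0$, and so $\p\psi=\p\db\theta$ for some $\theta\in A^{p-1,p}$. The real $(p,p)$-form $\alpha=\Psi^{p,p}-\p\theta-\db\bar\theta$ satisfies
\[
\db\alpha=\db\Psi^{p,p}+\p\psi=u^{p,p+1}.
\]
Adding the conjugate equation gives $d\alpha=u$.

(2) Since $\xi\w u=0$, we have $u=\xi\w\Psi$ with $\Psi$ real. Write $\xi=\zeta+\bar\zeta$ with $\zeta$ of type $(1,0)$, and repeat (1) with $\zeta\w$ and $\bar\zeta\w$ in place of $\p$ and $\db$. The first step gives $\zeta\w\bar\zeta\w\psi=0$. Complete $\zeta$ to a basis of the $(1,0)$-covectors. Then every monomial of $\psi$ contains $\zeta$ or $\bar\zeta$, so $\zeta\w\psi=\zeta\w\bar\zeta\w\theta$ with $\theta$ of type $(p-1,p)$. As in (1), the form $a=\Psi^{p,p}-\zeta\w\theta-\bar\zeta\w\bar\theta$ satisfies $\xi\w a=u$.
\end{proof}

\subsection{Invertibility and regularity}

Let $F$ be a vector bundle with a metric on $M$, and let $W^s$, $s=0,1,2,\dots$, be the $L^2$-Sobolev spaces of its sections. We use two textbook facts about a second-order elliptic differential operator $D$ on $F$; see \cite[Chapter III, \S\S4--5]{LM}.
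\begin{enumerate}
\item[(a)] If $u\in W^2$ and $Du\in W^s$, then $u\in W^{s+2}$.
\item[(b)] The map $D:W^2\to W^0$ is Fredholm, of index zero if $D$ is formally self-adjoint.
\end{enumerate}
They have the following standard consequence.

\begin{lemma}\label{inverse}
Let $D_t$ be a smooth family of second-order elliptic differential operators on $F$, with $D_0$ formally self-adjoint. Put
\[
L_tu=D_tu+\sum_{j=1}^m(u,a_{j,t})\,b_{j,t},
\]
where $a_{j,t}$ and $b_{j,t}$ are smooth families of sections. If $L_0$ is injective on $\Gamma(F)$, then $L_t$ is bijective on $\Gamma(F)$ for $t$ in a neighborhood $U$ of $0$, and $L_t^{-1}$ takes smooth families over $U$ to smooth families.
\end{lemma}

\begin{proof}
The operator $L_t-D_t$ has finite rank and takes values in $\Gamma(F)$. Thus (a) holds for $L_t$, and $L_0:W^2\to W^0$ has index zero by (b). Its kernel consists of smooth sections by (a), so it is invertible. Invertibility is open in the operator norm, so $L_t:W^2\to W^0$ is invertible for $t$ in an open neighborhood $U$ of $0$.

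By (a) again, $L_t:W^{s+2}\to W^s$ is invertible for every $s$ and every $t$ in this same $U$. These bounded operators depend smoothly on $t$ in the operator norm, hence so do their inverses. If $f_t$ is a smooth family, then $t\mapsto L_t^{-1}f_t$ is therefore a smooth map $U\to W^{s+2}$ for every $s$. The Sobolev embedding theorem gives joint smoothness.
\end{proof}

\subsection{Construction of the extension}

Define
\[
L_t=dP_td^*+Q_t(d^*d+\HH):\ \Gamma(E_t)\longrightarrow\Gamma(E_t).
\]

\begin{proposition}\label{solve}
Suppose that $X_0$ satisfies $(*_p)$. For $t$ near $0$, the operator $L_t$ is bijective, $L_t^{-1}$ preserves smooth families, and
\begin{equation}\label{right-inverse}
d\big(P_td^*L_t^{-1}f\big)=f\qquad\text{for every $d$-exact } f\in\Gamma(E_t).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: $L_0$ is injective.} For $u\in\Gamma(E_0)$,
\[
(L_0u,u)=\|P_0d^*u\|^2+\|du\|^2+\|\HH u\|^2.
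\]
If $L_0u=0$, all three terms vanish. Then $u$ is exact by \eqref{hodge}, so $u=d\alpha$ with $\alpha\in\Gamma(V_0)$ by $(*_p)$. Hence $\|u\|^2=(\alpha,d^*u)=(\alpha,P_0d^*u)=0$.

\smallskip
\emph{Step 2: $L_t$ is invertible.} The differential part $dP_td^*+Q_td^*d$ of $L_t$ is formally self-adjoint on $\Gamma(E_t)$. Let $\xi\ne0$ be a real covector and $\iota_\xi$ the adjoint of $\xi\w$. The principal symbol $\sigma(\xi)$ satisfies
\[
\langle\sigma(\xi)u,u\rangle=|P_t\iota_\xi u|^2+|\xi\w u|^2,\qquad u\in E_t.
\]
If this vanishes, then $u=\xi\w a$ with $a\in V_t$ by Lemma \ref{algebra}(2), and $|u|^2=\langle a,P_t\iota_\xi u\rangle=0$. So the differential part is elliptic.

For small $t$, identify $E_0$ with $E_t$ by the bundle map $Q_t|_{E_0}$, which is the identity at $t=0$. We have $Q_t\HH u=\sum_j(u,h_j)Q_th_j$ for an orthonormal basis $\{h_j\}$ of the harmonic $(2p+1)$-forms. Thus Lemma \ref{inverse} applies with $F=E_0$ and gives the first two assertions.

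\smallskip
\emph{Step 3: proof of \eqref{right-inverse}.} Let $u=L_t^{-1}f$ and
\[
r:=f-dP_td^*u=Q_t(d^*du+\HH u).
\]
The first expression shows that $r$ is exact, so $dr=0$ and $\HH r=0$. The second shows that $Q_tr=r$ and
\[
\|r\|^2=(r,d^*du+\HH u)=(dr,du)+(\HH r,u)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Assertion (1) follows at once from \eqref{right-inverse}. For (2), the forms $f_t=dP_t\Om_0$ are a smooth family of exact sections of $E_t$, with $f_0=d\Om_0=0$. Hence
\[
\Om_t=P_t\Om_0-P_td^*L_t^{-1}f_t
\]
is a smooth family of sections of $V_t$ which equals $\Om_0$ at $t=0$. By \eqref{right-inverse}, $d\Om_t=f_t-f_t=0$.
\end{proof}

\begin{remark}
By \eqref{formula}, $\Om_0-\Om_t$ is orthogonal to every closed section of $V_t$. So $\Om_t$ is the real closed $(p,p)$-form on $X_t$ nearest to $\Om_0$ in $L^2$.
\end{remark}

\section{Stability of K\"ahler, balanced and $p$-K\"ahler structures}\label{sec-stab}

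\subsection{Proofs of the stability theorems}

A real $(p,p)$-form is \emph{transverse} if it restricts to a positive volume form on every complex $p$-plane in every tangent space. A \emph{$p$-K\"ahler form} is a $d$-closed transverse $(p,p)$-form. For $p=1$ and $p=n-1$, transversality means that the $n\times n$ Hermitian matrix of coefficients is positive definite.

\begin{theorem}\label{pkahler}
Let $1\le p\le n-1$. Suppose that $X_0$ satisfies the $(p,p+1)$-th mild $\p\db$-lemma or, more generally, $(*_p)$. Then every $p$-K\"ahler form $\Om_0$ on $X_0$ extends to a smooth family of $p$-K\"ahler forms $\Om_t$ on $X_t$, for $t$ near $0$.
\end{theorem}

\begin{proof}
Lemma \ref{algebra}(1) and Theorem \ref{extension} give a smooth real closed extension $\Om_t$ of type $(p,p)$ over a closed ball $K$ around $0$. Consider the pairs $(t,S)$, where $t\in K$ and $S$ is a $J_t$-complex tangent $p$-plane with its complex orientation. They form a compact subset of the product of $K$ and the oriented Grassmann bundle of $M$. The pairs with $\Om_t|_S\le0$ form a closed subset of it, whose projection to $K$ is compact and misses $0$. So $\Om_t$ is transverse for small $t$.
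\end{proof}

\begin{proof}[Proof of Theorem \ref{kahler}]
On a compact K\"ahler manifold, every $\db$-closed $\p$-exact form is $\p\db$-exact, by the classical $\p\db$-lemma \cite[Proposition 6.17]{V}. So $X_0$ satisfies the $(1,2)$-th mild $\p\db$-lemma. Apply Theorem \ref{pkahler} with $p=1$ and $\Om_0=\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced}]
Apply Theorem \ref{pkahler} with $p=n-1$ and $\Om_0=\omega_0^{n-1}$. It remains to take the $(n-1)$-th root, as in Michelsohn \cite[(4.8)]{M}. In a local $(1,0)$-coframe depending smoothly on $t$, the map $\omega\mapsto\omega^{n-1}$ is, up to a positive constant and a transposition,
\[
h\longmapsto(\det h)\,h^{-1}
\]
on positive definite Hermitian matrices. It has the smooth inverse $g\mapsto(\det g)^{1/(n-1)}g^{-1}$. Hence $\Om_t=\omega_t^{n-1}$ for a unique Hermitian metric $\omega_t$ on $X_t$. These metrics form a smooth family through $\omega_0$, and they are balanced because $d\Om_t=0$.
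\end{proof}

\subsection{Comparison with the mild $\p\db$-lemma}

The following two observations are not used in the proofs above.

\begin{remark}\label{surjective}
For $p=1$ or $p=n-1$, condition $(*_p)$ is equivalent to the surjectivity of
\[
H^{2p}_{dR}(X,\R)\longrightarrow H^{p-1,p+1}_{\db}(X),\qquad[\Phi]\longmapsto[\Phi^{p-1,p+1}].
\]
Indeed, in these two cases a $2p$-form has only the types $(p+1,p-1)$, $(p,p)$ and $(p-1,p+1)$. Assume $(*_p)$ and let $\psi\in A^{p-1,p+1}$ be $\db$-closed. Then $d(\psi+\bar\psi)\in\Gamma(E)$ equals $d\alpha$ with $\alpha\in\Gamma(V)$, and the class of $\psi+\bar\psi-\alpha$ maps to $[\psi]$. Conversely, assume surjectivity and let $d\Psi\in\Gamma(E)$ with $\Psi$ real. Then $\Psi^{p-1,p+1}$ is $\db$-closed, so it equals $\Phi^{p-1,p+1}+\db\theta$ with $\Phi$ real and closed. The form $\Psi-\Phi-d(\theta+\bar\theta)$ lies in $\Gamma(V)$ and has differential $d\Psi$.
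\end{remark}

\begin{example}
Consider the family of balanced nilmanifolds $I_\lambda$ of complex dimension $3$ in Ugarte--Villacampa \cite[Example 3.7]{UV}. The $(2,3)$-th mild $\p\db$-lemma holds on $I_0$ and fails on $I_\lambda$ for $\lambda>0$; see \cite[Subsection 3.1]{RWZ}. By Lemma \ref{algebra}(1) and Theorem \ref{extension}(1), $I_\lambda$ still satisfies $(*_2)$ for small $\lambda$. Thus $(*_2)$ is strictly weaker than the $(2,3)$-th mild $\p\db$-lemma, even among balanced threefolds.
\end{example}

\end{document}
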